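\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Schr\"odinger flows into K\"ahler manifolds]{A short proof of local well-posedness for Schr\"odinger flows into K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the Schr\"odinger flow from $\RR^n$ into a compact K\"ahler manifold $N$, with or without damping, is locally well posed in $H^{s+1}(\RR^n,N)$ for every real $s\ge\left[\frac n2\right]+2$. The flow is extended to a neighborhood of $N$ in Euclidean space by an equation which is parabolic in the normal directions. The ordinary Euclidean energy method then applies.
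\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a compact K\"ahler manifold with complex structure $J$. By Nash's theorem \cite{Na} we may regard $N$ as a Riemannian submanifold of some $\RR^p$. The tension field $\tau(u)$ of a map $u:\RR^n\to N$ is then the component of $\Delta u$ tangent to $N$. Our subject is the initial value problem
\begin{equation}\label{flow}
\left\{\begin{array}{rcl}
\p_tu&=&J(u)\tau(u)+\beta\tau(u)\\
u(0)&=&u_0,
\end{array}\right.
\end{equation}
where $\beta\ge0$. For $\beta=0$ this is the Schr\"odinger flow, the Hamiltonian flow of the Dirichlet energy \cite{DW1}. When $N=S^2$ it is the Landau--Lifshitz equation, whose local theory goes back to \cite{SSB}.

\begin{defn}
For $\sigma\ge1$, the space $H^\sigma(\RR^n,N)$ consists of the maps $u:\RR^n\to N$ of the form $u=y+f$, with $y\in N$ a constant and $f\in H^\sigma(\RR^n,\RR^p)$. The pair $(y,f)$ is determined by $u$, and we use the topology of $N\times H^\sigma(\RR^n,\RR^p)$.
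\end{defn}

Throughout the paper $m=\left[\frac n2\right]+2$.

\begin{theorem}\label{main}
Let $\beta\ge0$ and let $s\ge m$ be real. For every $R>0$ there is $T=T(R,n,N,\beta)>0$ with the following properties.
\begin{enumerate}
\item If $u_0\in H^{s+1}(\RR^n,N)$ and $\|\nabla u_0\|_{H^m}\le R$, then \eqref{flow} has a solution $u\in C([0,T],H^{s+1}(\RR^n,N))$.
\item On any interval $[0,T']$, the problem \eqref{flow} has at most one solution in $C([0,T'],H^{s+1}(\RR^n,N))$.
\item The map $u_0\mapsto u$ in \textup{(1)} is continuous from the topology of $H^{s+1}(\RR^n,N)$ to that of $C([0,T],H^{s+1}(\RR^n,N))$.
\end{enumerate}
\end{theorem}

This contains the main theorem of Kenig, Lamm, Pollack, Staffilani and Toro \cite{KLPST}, which is the range $s\ge\left[\frac n2\right]+4$. The aim of this paper is the simplicity of the proof rather than the range of $s$. Indeed, for $\beta=0$ existence and uniqueness are known for $u_0\in H^m$ \cite{DW2,McG}, and Tu and Zhou \cite{TZ} have recently gone lower on the torus.

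The earlier constructions for general targets first solve an auxiliary partial differential equation. It is second order parabolic in Ding and Wang \cite{DW2}, hyperbolic in McGahagan \cite{McG}, and fourth order parabolic in \cite{KLPST} and in Chihara \cite{Ch}. Uniform bounds are obtained for covariant derivatives and converted to Euclidean Sobolev norms, and a solution is extracted by compactness. Uniqueness is a separate argument at the level of first derivatives, either extrinsic \cite{DW1,Ch} or by parallel transport \cite{McG,KLPST,SW}. Continuous dependence is proved in \cite{KLPST} in norms weaker than $H^{s+1}$, and for $H^{s+1}$ itself the reader is referred to the method of Bona and Smith \cite{BS}.

The proof below rests on one observation. Extend $J$ by zero on the normal spaces of $N$. The terms which lose a derivative in a Euclidean energy estimate have derivatives of this matrix as coefficients, and the K\"ahler condition says that these derivatives have no tangential--tangential block. Every such term therefore involves a normal component, and can be absorbed by dissipation acting in the normal directions only. We are free to add this dissipation, with coefficient one, because it can be chosen to vanish on maps into $N$. One linear inequality (Lemma \ref{linear}) then gives both the higher order bounds and an $L^2$ bound for differences. Since these hold for maps which leave $N$, we may truncate the equation and the data in frequency. This produces a sequence of ordinary differential equations whose solutions converge in $C([0,T],H^{s+1})$. Existence, continuity in time and continuous dependence all follow from that convergence. No auxiliary parabolic or hyperbolic theory, curvature identity, comparison of norms, parallel transport or compactness argument is needed.

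Several ingredients are borrowed. Working in a tubular neighborhood, and showing afterwards that the solution stays on $N$, is due to Eells and Sampson \cite{ES}. The closest precedents for our ambient equation are those in \cite[\S2]{KLPST} and \cite[\S2]{Ch}, which also damp the distance to $N$. There the dissipation acts in all directions and disappears in the limit, so it does not provide the uniform estimates. Euclidean energy identities for $N$-valued solutions are used in \cite{TZ}. Frequency truncation is Friedrichs' method, as in \cite[Chapter 16]{Ta}. The passage to the limit is the idea of \cite{BS}, in the form given to it by Ifrim and Tataru \cite{IT} and by Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}; we prove the short statement that we need. We have not found the use of normal dissipation to close the energy estimates in the literature.

\medskip
\noindent\textbf{Notation.} The operators $\p_a$, $\nabla$ and $\Delta$ are Euclidean, and a repeated index $a$ is summed from $1$ to $n$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\RR^n)$. For integers $k$ we take
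\[
\|f\|_{H^k}^2=\sum_{|\alpha|\le k}\|\p^\alpha f\|^2,\qquad
\|\nabla f\|_{H^{k-1}}^2=\sum_{1\le|\alpha|\le k}\|\p^\alpha f\|^2 .
\]
Since $m-1>\frac n2$, the space $H^{m-1}$ embeds in the bounded continuous functions. In particular the solutions in Theorem \ref{main} are classical. Constants $C$ may depend on $n$, $N$, $\beta$, the Sobolev exponents, and the bounds $L$ and $R$ when these are present. They never depend on the point $y$ or the truncation index $j$.

\section{A parabolic extension in the normal directions}

\subsection{Geometric preliminaries}

Fix $\delta>0$ so small that the nearest point projection $\Pi$ onto $N$ is defined and smooth on $\{z\in\RR^p:\dist(z,N)<2\delta\}$. Put
\[
U=\{z:\dist(z,N)\le\delta\},\qquad \rho(z)=z-\Pi(z).
\]
As $U$ is compact, a function which is smooth near $U$ is bounded and Lipschitz on $U$. Let $P(z)$ be the orthogonal projection of $\RR^p$ onto $T_{\Pi(z)}N$, and let $Q(z)=I-P(z)$. We extend the complex structure to the skew-symmetric matrix $J(z)=J_{\Pi(z)}P(z)$, so that $J=PJP$. The range of $d\Pi(z)$ is tangent to $N$ at $\Pi(z)$, and $\rho(z)$ is normal there. Thus
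\begin{equation}\label{proj}
Q\,d\Pi=0,\qquad Q\rho=\rho .
\end{equation}

The next lemma is the only place where the K\"ahler condition is used.

\begin{lemma}\label{structure}
Let $M=J+\beta P+Q$. At every point of $U$, and for every $X\in\RR^p$,
\begin{equation}\label{MM}
MX\cdot X\ge|QX|^2,\qquad P\,dM(X)\,P=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $J$ is skew-symmetric, $MX\cdot X=\beta|PX|^2+|QX|^2$.

For the second assertion, let a prime denote differentiation along a curve $z(\theta)$ with initial velocity $X$. From $P^2=P$ we get $P'P+PP'=P'$. Hence $PP'P=0$, and so $PQ'P=0$. Now let $Y$ be any vector field tangent to $N$ along $\Pi(z(\theta))$. Its covariant derivative is $PY'$. Since the complex structure is parallel, $P(JY)'=JPY'=JY'$. On the other hand $P(JY)'=PJ'Y+JY'$. So $PJ'Y=0$, that is, $PJ'P=0$.
\end{proof}

\subsection{The ambient flow equation}

For $v:\RR^n\to U$ we consider the equation
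\begin{equation}\label{ambient}
\p_tv=F(v),\qquad F(v):=\bigl(J(v)+\beta P(v)\bigr)\Delta v+Q(v)\Delta\bigl(\rho(v)\bigr).
\end{equation}
If $v$ takes values in $N$, then $\rho(v)=0$ and $P(v)\Delta v=\tau(v)$. So for such maps \eqref{ambient} is the equation in \eqref{flow}. In general, the chain rule and \eqref{proj} give
\begin{equation}\label{form}
F(v)=M(v)\Delta v+G(v)(\p_av,\p_av),\qquad G:=-Q\,d^2\Pi .
\end{equation}
Here $G(z)$ is a symmetric bilinear map, and $PG=0$.

\begin{defn}
A $C^2$ map $v:\RR^n\to U$ is \emph{$L$-admissible} if $v=y+f$ with $y\in N$ and $f\in H^2$, and if $\|\nabla v\|_{L^\infty}+\|\nabla^2v\|_{L^\infty}\le L$.
\end{defn}

Let $v=y+f$ and $\tilde v=\tilde y+\tilde f$ be $L$-admissible, and put $w=v-\tilde v$. Since $M$ and $G$ are Lipschitz on $U$, formula \eqref{form} gives
\begin{equation}\label{diff}
\begin{gathered}
F(v)-F(\tilde v)=M(v)\Delta w+G(v)(\p_av+\p_a\tilde v,\p_aw)+r,\\
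|r|\le C\bigl(|\nabla^2\tilde v|+|\nabla\tilde v|^2\bigr)|w| .
\end{gathered}
\end{equation}
In particular
\begin{equation}\label{lip}
\|F(v)-F(\tilde v)\|\le C\|f-\tilde f\|_{H^2}+C|y-\tilde y|\,\|\nabla\tilde v\|_{H^1}.
\end{equation}
Note also that $F(y)=0$, so that $F(v)\in L^2$.

\begin{lemma}\label{invariance}
Let $y\in N$, and let $v\in y+C([0,T],H^{m+1})$ take values in $U$ and solve \eqref{ambient}. If $v(0)$ takes values in $N$, then so does $v(t)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Since $\rho(y)=0$, the functions $\rho(v(t))$ are bounded in $H^2$. By \eqref{proj}, the vector $\rho(v)$ is orthogonal to the ranges of $d\Pi(v)$, $J(v)$ and $P(v)$. Therefore
\[
\tfrac12\p_t|\rho(v)|^2=\rho(v)\cdot\p_tv=\rho(v)\cdot\Delta\bigl(\rho(v)\bigr).
\]
Integrating in $x$ and $t$ gives $\frac12\|\rho(v(t))\|^2=-\int_0^t\|\nabla(\rho(v))\|^2\,dt'\le0$.
\end{proof}

\section{Analytic preliminaries}

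We use the Gagliardo--Nirenberg inequality in the following form (\cite{Ni}, \cite[Chapter 13, \S3]{Ta}). If $1\le i\le q$ are integers and $g\in L^\infty\cap H^q(\RR^n)$, then
\begin{equation}\label{GN}
\|\nabla^ig\|_{L^{2q/i}}\le C\|g\|_{L^\infty}^{1-i/q}\|\nabla^qg\|^{i/q}.
\end{equation}
Given an integer $k\ge1$, a \emph{$k$-remainder} is a finite sum of terms
\[
h(v)\,\p^{\gamma_1}v^{b_1}\cdots\p^{\gamma_l}v^{b_l},\qquad
l\ge1,\quad 1\le|\gamma_i|\le k,\quad \sum_i|\gamma_i|\le k+2,
\]
where the $v^b$ are components of $v$ and $h$ is a fixed function, smooth near $U$.

\begin{lemma}\label{remainder}
If $v=y+f$ is $L$-admissible and $f\in H^k$, then each $k$-remainder has $L^2$ norm at most $C\|\nabla v\|_{H^{k-1}}$.
\end{lemma}

\begin{proof}
Consider one term, and let $e$ be the number of its factors with $|\gamma_i|\ge3$. If $e\le1$, estimate a factor of highest order in $L^2$ and the others in $L^\infty$. If $e\ge2$, estimate $h(v)$ and the factors of order at most two in $L^\infty$. The remaining factors are derivatives of $\nabla^2v$ of orders $q_i=|\gamma_i|-2$, and $q:=\sum q_i\le k+2-2e\le k-2$. H\"older's inequality with exponents $2q/q_i$, followed by \eqref{GN} with $g=\nabla^2v$, bounds their product in $L^2$ by $CL^{e-1}\|\nabla^{q+2}v\|$.
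\end{proof}

For integers $j\ge0$, let $S_j$ be the orthogonal projection of $L^2$ onto the functions with Fourier transform supported in $\{|\xi|\le2^j\}$. It commutes with derivatives. The next lemma is a standard fact of real interpolation.

\begin{lemma}\label{sum}
Let $0<\sigma<k$, with $k$ an integer. For $f\in H^\sigma$ and $i\ge0$ define the seminorm
\[
\eta_i(f)=\Bigl(\sum_{j\ge i}2^{2j(\sigma-k)}\|S_{j+1}f\|_{H^k}^2\Bigr)^{1/2}.
\]
Then $\eta_i(f)\le C\|f\|_{H^\sigma}$, and $\eta_i(f)\to0$ as $i\to\infty$. If $w_i,\dots,w_l\in H^k$ satisfy
\[
2^{jk}\|w_j\|+\|w_j\|_{H^k}\le\|S_{j+1}f\|_{H^k}\qquad(i\le j\le l),
\]
then $\|w_i+\dots+w_l\|_{H^\sigma}\le C\eta_i(f)$. The constants do not depend on $i$ or $l$.
\end{lemma}

\begin{proof}
Put $\lambda=1+|\xi|$. If $|\xi|\le2^{j+1}$ then $2^j\ge\lambda/3$. Hence
\[
\eta_0(f)^2\le C\int\lambda^{2k}|\hat f|^2\sum_{2^j\ge\lambda/3}2^{2j(\sigma-k)}\,d\xi\le C\|f\|_{H^\sigma}^2 ,
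\]
and $\eta_i(f)^2$ is a tail of this convergent series. Next let $\omega_j=2^{j(\sigma-k)}(2^{jk}+\lambda^k)$. Then
\[
\sum_{j\ge0}\omega_j^{-2}\le\sum_{2^j\ge\lambda}2^{-2j\sigma}+\lambda^{-2k}\sum_{2^j<\lambda}2^{2j(k-\sigma)}\le C\lambda^{-2\sigma}.
\]
By Cauchy--Schwarz, $\lambda^{2\sigma}|\sum_j\hat w_j|^2\le C\sum_j\omega_j^2|\hat w_j|^2$. The integral of the right side in $\xi$ is at most $C\eta_i(f)^2$.
\end{proof}

\section{Energy estimates}

In this section $v$ is $L$-admissible, and $M$, $P$, $Q$, $G$ are evaluated at $v$. We call a matrix valued function $B\in W^{1,\infty}(\RR^n)$ \emph{transverse} if $PBP=0$. There are two examples. The matrices $\p_bM=dM(\p_bv)$ are transverse by \eqref{MM}. The matrices $G(Z,\cdot)$ with $Z\in W^{1,\infty}(\RR^n,\RR^p)$ are transverse because $PG=0$.

\begin{lemma}\label{linear}
Let $(w_\mu)$ be a finite family in $H^2(\RR^n,\RR^p)$, and let $B^a_{\mu\nu}$ be transverse. Then
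\[
\sum_\mu\Bigl\langle M\Delta w_\mu+\sum_\nu B^a_{\mu\nu}\p_aw_\nu,\;w_\mu\Bigr\rangle\le C\sum_\mu\|w_\mu\|^2 .
\]
Here $C$ also depends on the size of the family and on a bound for $\|B^a_{\mu\nu}\|_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
Let $E^2=\sum_\mu\|w_\mu\|^2$ and $D^2=\sum_{\mu,a}\|Q\p_aw_\mu\|^2$. Integration by parts and the inequality in \eqref{MM} give
\[
\sum_\mu\langle M\Delta w_\mu,w_\mu\rangle\le-D^2-\sum_\mu\langle(\p_aM)\p_aw_\mu,w_\mu\rangle .
\]
So every term other than $-D^2$ has the form $\langle B\p_bw_\nu,w_\mu\rangle$ with $B$ transverse. For such $B$ we have $B=BQ+QBP$. Integrating by parts in the second summand,
\[
\langle B\p_bw_\nu,w_\mu\rangle=\langle BQ\p_bw_\nu,w_\mu\rangle-\langle BPw_\nu,Q\p_bw_\mu\rangle-\langle\p_b(QBP)\,w_\nu,w_\mu\rangle ,
\]
which is at most $C(DE+E^2)$. The total is at most $-D^2+C(DE+E^2)\le C'E^2$.
\end{proof}

\begin{proposition}\label{energy}
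Let $v=y+f$ and $\tilde v=y+\tilde f$ be $L$-admissible. Then
\begin{equation}\label{mono}
\langle F(v)-F(\tilde v),v-\tilde v\rangle\le C\|v-\tilde v\|^2 .
\end{equation}
If $f$ belongs to every $H^k$, then for integers $k$ we also have
\begin{align}
\sum_{|\alpha|=k}\langle\p^\alpha F(v),\p^\alpha v\rangle&\le C\|\nabla v\|_{H^{k-1}}^2&&(k\ge1),\label{tame}\\
\|F(v)\|_{H^{k-2}}&\le C\|\nabla v\|_{H^{k-1}}&&(k\ge2).\label{size}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{mono}, use \eqref{diff}, where $\|r\|\le C\|w\|$, and apply Lemma \ref{linear} to the single function $w=v-\tilde v$.

For \eqref{tame}, put $w_\alpha=\p^\alpha v$ for $|\alpha|=k$. Differentiate \eqref{form} and write out the terms containing a derivative of $v$ of order greater than $k$:
\[
\p^\alpha F(v)=M\Delta w_\alpha+\sum_{b:\,\alpha_b\ge1}\alpha_b\,(\p_bM)\,\p_aw_{\alpha-e_b+e_a}+2G(\p_av,\p_aw_\alpha)+r_\alpha .
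\]
Here $e_1,\dots,e_n$ are the unit multi-indices. Each term of $r_\alpha$ has total order $k+2$ and factors of order at most $k$, so $r_\alpha$ is a $k$-remainder. The coefficients of the first order terms are transverse, with $W^{1,\infty}$ norms at most $C$. Lemmas \ref{linear} and \ref{remainder} now give \eqref{tame}.

Finally, $\p^\alpha F(v)$ is a $k$-remainder when $|\alpha|\le k-2$, and this gives \eqref{size}.
\end{proof}

\section{The truncated equations and their limit}

Let $u_0=y+f\in H^{m+1}(\RR^n,N)$ with $\|\nabla u_0\|_{H^m}\le R$. We approximate the solution by $v_j=y+f_j$, where
\begin{equation}\label{ode}
\p_tf_j=S_{2j}F(y+f_j),\qquad f_j(0)=S_jf .
\end{equation}
The equation is truncated at a higher frequency than the data. This will compensate for the two derivatives in $F$.

We solve \eqref{ode} in the Hilbert space $\mathcal H_j=S_{2j}L^2(\RR^n,\RR^p)$, on which all the $H^k$ norms are equivalent. The vector field $S_{2j}F(y+g)$ is defined on the open set of $(y,g)\in N\times\mathcal H_j$ with $\sup_x\dist(y+g(x),N)<\delta$. By \eqref{lip} it is locally Lipschitz in $(y,g)$. So the Picard--Lindel\"of theorem applies, and solutions depend continuously on $y$ and on the initial value.

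\begin{lemma}\label{uniform}
There are $j_0$, $L$ and $T>0$, depending only on $R,n,N,\beta$, such that for $j\ge j_0$ the solution $v_j$ exists and is $L$-admissible on $[0,T]$. For every integer $k\ge1$,
\begin{equation}\label{high}
\sup_{[0,T]}\|f_j\|_{H^k}\le C\|S_jf\|_{H^k}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|v_j(0)-u_0\|_{L^\infty}\le C\|(I-S_j)f\|_{H^m}\le C2^{-j}R$. Choose $j_0$ so that this is at most $\delta/4$ for $j\ge j_0$. Let $[0,T^*)$ be the maximal interval on which $v_j$ exists and satisfies
\begin{equation}\label{boot}
\sup_x\dist(v_j,N)<\delta,\qquad\|\nabla v_j\|_{H^m}<2R .
\end{equation}
On this interval $v_j$ is $L$-admissible, with $L=L(n,R)$, by Sobolev embedding. Since $S_{2j}f_j=f_j$, we have $\frac12\frac d{dt}\|\p^\alpha f_j\|^2=\langle\p^\alpha F(v_j),\p^\alpha f_j\rangle$. Thus \eqref{tame}, together with \eqref{mono} for $\tilde v=y$, gives
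\begin{equation}\label{gron}
\frac d{dt}\|\nabla v_j\|_{H^m}^2\le C_1\|\nabla v_j\|_{H^m}^2,\qquad
\frac d{dt}\|f_j\|_{H^k}^2\le C\|f_j\|_{H^k}^2 .
\end{equation}
Also, by \eqref{size} with $k=m+1$,
\[
\|\p_tv_j\|_{L^\infty}+\|\p_tv_j\|\le C\|F(v_j)\|_{H^{m-1}}\le C_2 .
\]
The constants $C_1,C_2$ depend only on $R,n,N,\beta$. Choose $T$ with $e^{C_1T}\le2$ and $C_2T\le\delta/4$. For $t<\min(T,T^*)$ we then have $\dist(v_j,N)\le\delta/2$ and $\|\nabla v_j\|_{H^m}\le\sqrt2R$. If $T^*\le T$, then $f_j(t)$ converges in $\mathcal H_j$ as $t\to T^*$, and the limit satisfies \eqref{boot}. This contradicts the maximality of $T^*$. Hence $T^*>T$, and \eqref{high} follows from \eqref{gron}.
\end{proof}

\begin{lemma}\label{step}
Let $k\ge4$ be an integer, let $j\ge j_0$, and put $w_j=v_{j+1}-v_j$. Then on $[0,T]$
\[
2^{jk}\|w_j\|+\|w_j\|_{H^k}\le C\|S_{j+1}f\|_{H^k}.
\]
\end{lemma}

\begin{proof}
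Write $A=\|S_{j+1}f\|_{H^k}$. The $H^k$ bound follows from \eqref{high}. For the $L^2$ bound, note that $\|w_j(0)\|=\|(S_{j+1}-S_j)f\|\le C2^{-jk}A$ and
\[
\p_tw_j=S_{2j+2}\bigl(F(v_{j+1})-F(v_j)\bigr)+(S_{2j+2}-S_{2j})F(v_j).
\]
By \eqref{size} and \eqref{high}, the last term has $L^2$ norm at most
\[
C2^{-2j(k-2)}\|F(v_j)\|_{H^{k-2}}\le C2^{-jk}A,
\]
since $2(k-2)\ge k$. As $S_{2j+2}w_j=w_j$, inequality \eqref{mono} yields
\[
\frac d{dt}\|w_j\|^2\le C\|w_j\|^2+C2^{-2jk}A^2 .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma=s+1\ge3$, and fix an integer $k>\sigma$, so that $k\ge4$. Take $j_0$, $L$ and $T$ from Lemma \ref{uniform}.

\emph{Existence.} Let $u_0=y+f$ be as in (1). Lemmas \ref{step} and \ref{sum} give
\[
\sup_{[0,T]}\|f_l-f_i\|_{H^\sigma}\le C\eta_i(f)\qquad(l>i\ge j_0).
\]
Since $\eta_i(f)\to0$, the sequence $f_j$ converges in $C([0,T],H^\sigma)$. Its limit $g$ satisfies
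\begin{equation}\label{rate}
\sup_{[0,T]}\|g-f_i\|_{H^\sigma}\le C\eta_i(f).
\end{equation}
Put $u=y+g$. By Sobolev embedding, $u(t)$ is $L$-admissible. By \eqref{lip}, $F(v_j)\to F(u)$ in $C([0,T],L^2)$. Hence $S_{2j}F(v_j)\to F(u)$ in $L^2$, boundedly in $t$, and passing to the limit in the integrated form of \eqref{ode} gives
\begin{equation}\label{integral}
u(t)=u_0+\int_0^tF(u(t'))\,dt' .
\end{equation}
By Lemma \ref{invariance}, $u$ takes values in $N$. It therefore solves \eqref{flow}.

\emph{Uniqueness.} Let $u$ and $\tilde u$ be two solutions in $C([0,T'],H^\sigma(\RR^n,N))$ with the same initial value $u_0=y+f$. They solve \eqref{ambient} and are $L'$-admissible for some $L'$. By \eqref{lip}, $F(u)$ and $F(\tilde u)$ are continuous in $t$ with values in $L^2$. Both solutions satisfy \eqref{integral}, so they lie in $y+C^1([0,T'],L^2)$. Now \eqref{mono} gives $\frac d{dt}\|u-\tilde u\|^2\le C\|u-\tilde u\|^2$, and so $u=\tilde u$.

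\emph{Continuous dependence.} Let $\tilde u_0=\tilde y+\tilde f$ be a second initial value as in (1), with approximations $\tilde y+\tilde f_j$ and solution $\tilde y+\tilde g$. By Lemma \ref{sum}, $\eta_i(\tilde f)\le\eta_i(f)+C\|f-\tilde f\|_{H^\sigma}$. Using \eqref{rate} for both solutions, we find for every $i\ge j_0$ that
\[
\sup_{[0,T]}\|g-\tilde g\|_{H^\sigma}\le C\eta_i(f)+C\|f-\tilde f\|_{H^\sigma}+\sup_{[0,T]}\|f_i-\tilde f_i\|_{H^\sigma}.
\]
Fix $i$ and let $\tilde u_0\to u_0$ in $H^\sigma(\RR^n,N)$. The second term on the right tends to zero. So does the third, by continuous dependence for the ordinary differential equation \eqref{ode} in $\mathcal H_i$. The upper limit of the left side is thus at most $C\eta_i(f)$. Letting $i\to\infty$ proves (3).
\end{proof}

\end{document}
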